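\documentclass{scrarticle}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{bbm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\KI}{K_{\infty}}
\newcommand{\FI}{F_{\infty}}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\GI}{G_{\infty}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
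\newcommand{\fq}{\mathfrak{q}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uH}{\underline{H}}
\newcommand{\MO}{M_{\cO}}
\newcommand{\NO}{N_{\cO}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ExtO}{\Ext^{1,\mathrm{reg}}_{\cO_F}(\one,\uM)}
\newcommand{\ExtM}{\Ext^{1,\mathrm{reg}}_{\cO_F,\infty}(\one,\uM)}
\newcommand{\ExtH}{\Ext^{1,\mathrm{ha}}_{\infty}(\one^+,\sH^+(\uM))}

\numberwithin{equation}{section}

\title{Regulators of Anderson $A$-motives without Shtuka Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

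\maketitle

\begin{abstract}
Gazda proved a finiteness theorem for the motivic cohomology of a rigid analytically trivial Anderson $A$-motive, and showed that the $\KI$-linearized Hodge-Pink regulator is an isomorphism when the weights are negative. We give a short proof of both theorems in the same generality. Its ingredients are a geometric series in two Tate algebras, an Euler characteristic, and the compactness of $\FI/\cO_F$.
\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}
Dirichlet's unit theorem and the finiteness of the class number have counterparts for Drinfeld modules, discovered by Taelman \cite{taelman}. They underlie a series of class formulas in positive characteristic, of which \cite{CGL} is a recent instance. Over number fields, the expected generalization of Dirichlet's theorem is due to Beilinson \cite{beilinson}. The integral motivic cohomology of a mixed motive should be finite-dimensional and, in sufficiently negative weights, the regulator should identify its real span with a space of extensions of Hodge structures.

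Gazda \cite{gazda-reg} formulated and proved both statements for Anderson $A$-motives. His results contain Taelman's theorem for uniformizable abelian Anderson modules with everywhere good reduction \cite{gazda-BW}, but they require neither an Anderson module nor good reduction. The purpose of this text is to give an elementary proof of them.

\subsection*{Anderson $A$-motives}
Let $\bF$ be a field with $q$ elements and characteristic $p$; unlabeled tensor products are over $\bF$. Fix a closed point $\infty$ on a geometrically irreducible smooth projective curve $C$ over $\bF$. Put $A=\cO_C(C\setminus\{\infty\})$, with fraction field $K$ and completion $\KI$. Let $F$ be a finite extension of $K$, possibly inseparable, and let $\cO_F$ be the integral closure of $A$ in $F$. We follow the convention of \cite{gazda-reg} that $F$ has one place above $\infty$.\footnote{Nothing is lost. For arbitrary $F$, the objects of \cite{gazda-reg} are obtained by first restricting scalars to the largest purely inseparable subextension of $F/K$, and that field has one place above $\infty$.} Let $\FI=F\otimes_K\KI$ be its completion, $\FI^s$ a separable closure, $\CI$ the completion of $\FI^s$, and $\GI=\Gal(\FI^s|\FI)$.

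Let $\fj$ be the kernel of the multiplication $A\otimes F\to F$, and let $\tau(a\otimes c)=a\otimes c^q$. We use the same symbols over other $A$-algebras. An \emph{$A$-motive} $\uM$ over $F$ is a finite locally free $A\otimes F$-module $M$ with an isomorphism $\tau_M:(\tau^*M)[\fj^{-1}]\to M[\fj^{-1}]$. Its \emph{Betti realization} is the $A[\GI]$-module
\[
\uM_B=\{\omega\in M\otimes_{A\otimes F}\CI\langle A\rangle \mid \omega=\tau_M(\tau^*\omega)\},
\]
where $\CI\langle A\rangle$ is the completion of $A\otimes\CI$ for the Gauss norm. We write $\uM_B^+$ for its $\GI$-invariants. The motive is \emph{rigid analytically trivial} if $\uM_B\otimes_A\CI\langle A\rangle\to M\otimes_{A\otimes F}\CI\langle A\rangle$ is bijective. In this case, taking Betti realizations of extensions defines a map
\[
r_B:\ExtO\longrightarrow \mathrm{H}^1(\GI,\uM_B)
\]
on the module of integral regulated extensions of \cite{gazda-int}, recalled in \eqref{eq:iota} below. The kernel of $r_B$ is denoted by $\ExtM$, and its cokernel is the \emph{class module} $\Cl(\uM)$.

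\begin{TheoremA}[Gazda]
Let $\uM$ be a rigid analytically trivial $A$-motive over $F$. Then $\ExtM$ and $\Cl(\uM)$ are finitely generated over $A$. If every weight of $\uM$ is negative, $\Cl(\uM)$ is finite.
\end{TheoremA}

\subsection*{Hodge-Pink structures}
Such a motive also has a realization $\sH^+(\uM)$, which is a Hodge-Pink structure with an action of $\GI$. Applying $\sH^+$ to extensions gives the \emph{Hodge-Pink regulator}
\[
\Reg(\uM):\ExtM\longrightarrow\ExtH.
\]
Its target is the $\KI$-vector space of Hodge additive extensions that split as representations of $\GI$. The definitions are recalled in Section \ref{sec:HP} and Subsection \ref{subsec:realization}.

\begin{TheoremB}[Gazda]
Let $\uM$ be a rigid analytically trivial $A$-motive over $F$ whose weights are negative. Then $\Reg(\uM)$ induces an isomorphism
\[
\ExtM\otimes_A\KI\xrightarrow{\ \sim\ }\ExtH.
\]
In other words, the kernel of $\Reg(\uM)$ is the torsion submodule and its image is an $A$-lattice of full rank.
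\end{TheoremB}

\subsection*{Methods}
As in \cite{gazda-reg}, we first express everything through the difference operator $\delta(\xi)=\xi-\tau_M(\tau^*\xi)$. The source of the regulator is a quotient of a module $U$ of analytic functions $\xi$ with $\delta\xi$ integral. The target is a quotient of a space $V$ of principal parts at $\fj$. Up to sign, the regulator takes $\xi$ to its principal part. One has to show that $U\otimes_A\KI\to V$ is bijective.

From this point, the proof in \cite[\S\S5--6]{gazda-reg} extends $\uM$ to shtuka models on surfaces, in the spirit of V.~Lafforgue \cite{lafforgue} and Mornev \cite{mornev}. It obtains $\rk_AU=\dim_{\KI}V$ from their coherent cohomology, the theorem on formal functions and a local study at $(\infty,\infty)$. It then proves injectivity separately, by growth estimates for meromorphic functions on punctured discs. We replace all of this by three observations.
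\begin{enumerate}
\item The operator $\delta$ is bijective on a ball. Dividing by this ball gives finite generation, and also the formula $\rk_AU-\rk_A\Cl(\uM)=\dim_{\KI}V$, whatever the weights (Proposition \ref{prop:euler}).
\item In negative weights, division with remainder shows that a certain group $\Gamma$ is finite (Lemma \ref{lem:Gamma}). The class module is a quotient of $\Gamma$, so $\rk_AU=\dim_{\KI}V$.
\item It is now enough to prove \emph{surjectivity}. This follows from the finiteness of the same group $\Gamma$ and the density of polynomials in a Tate algebra (Proposition \ref{prop:span}).
\end{enumerate}

The translation into difference equations is Gazda's and builds on Sinha \cite{sinha} and Pink \cite{pink}. The properties of the two realizations in Section \ref{sec:motives} are also known; see \cite{anderson,bockle-hartl,hartl-juschka,gazda-reg}. We include short proofs of all of this, so that only definitions are taken from \cite{gazda-reg}. The idea that a quotient is finite because it is compact and discrete comes from Taelman \cite{taelman}, and variants of it for Tate algebras appear in \cite{APT,CGL}. Inverting $\delta$ by a geometric series is classical. Our contribution is the combination of the Euler characteristic with the density argument, which makes both the geometry and the proof of injectivity unnecessary.

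Besides textbook facts, we quote two results: the presentation \eqref{eq:iota} of $\ExtO$, and the Dieudonn\'e--Manin theorem, which only serves to spell out the hypothesis on weights.

\section{Extensions of Hodge-Pink structures}\label{sec:HP}
Let $D=\FI^s[\![\fj]\!]$ be the $\fj$-adic completion of $A\otimes\FI^s$. It is a discrete valuation ring on which $\GI$ acts. The map $a\mapsto a\otimes1$ extends by continuity to a ring morphism $\nu:\KI\to\FI[\![\fj]\!]\subset D$, which reduces modulo $\fj$ to the inclusion $\KI\subset\FI$.\footnote{Let $n$ be a power of $p$. Modulo $\fj^n$, the element $a\otimes 1$ is a unit for $a\neq0$, and $a^n\otimes1=1\otimes a^n$. Write $K^{n}$ and $\KI^{n}$ for the subfields of $n$th powers. Since $\KI=K\otimes_{K^n}\KI^n$, we may set $\nu(ab)=a\otimes b$ for $a\in K$ and $b\in\KI^n$. This map is $\KI^n$-linear, hence continuous.} We always regard $D$ as a $\KI$-algebra through $\nu$.

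\begin{Definition}
A \emph{Hodge-Pink structure with infinite Frobenius} $\uH^+$ is a finite-dimensional $\KI$-vector space $H$ with a linear action of $\GI$ through a finite quotient, together with a $D$-lattice $\fq\subset H\otimes_{\KI}D[\fj^{-1}]$ stable under the diagonal action. We put $\fp=H\otimes_{\KI}D$, and let $\Fil^i$ be the image of $\fp\cap\fj^i\fq$ in $\fp/\fj\fp$. The neutral object $\one^+$ has $H=\KI$, trivial action and $\fq=D$.
\end{Definition}

An \emph{extension} is a $\GI$-equivariant short exact sequence of spaces $H$ which induces a short exact sequence of lattices $\fq$. It is \emph{Hodge additive} if it is exact on every $\Fil^i$, and it has \emph{analytic reduction} if it splits as a sequence of representations. The classes of extensions of $\one^+$ by $\uH^+$ with both properties form the space $\Ext^{1,\mathrm{ha}}_\infty(\one^+,\uH^+)$.

For $x\in H\otimes_{\KI}D[\fj^{-1}]$, let $\uE_x$ be the representation $H\oplus\KI$ equipped with the lattice
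\[
\fq_x=(\fq\oplus0)+D\cdot(x,1).
\]

\begin{Proposition}\label{prop:HP}
The assignment $x\mapsto[\uE_x]$ induces an exact sequence of $\KI$-vector spaces
\[
H^{\GI}\longrightarrow\bigl((\fp+\fq)/\fq\bigr)^{\GI}\longrightarrow\Ext^{1,\mathrm{ha}}_\infty(\one^+,\uH^+)\longrightarrow0.
\]
\end{Proposition}

\begin{proof}
An extension with analytic reduction has underlying representation $H\oplus\KI$. Its lattice is an extension of $D$ by $\fq$, so it equals $\fq_x$ for some $x$, unique modulo $\fq$. The lattice $\fq_x$ is stable under $\GI$ exactly when $x$ is invariant modulo $\fq$. An equivalence of such extensions is a matrix $\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ with $h\in H^{\GI}$, and it carries $\fq_x$ to $\fq_{x+h}$. Baer sums and scalar multiples of extensions correspond to sums and scalar multiples of $x$.

It remains to check Pink's criterion: $\uE_x$ is Hodge additive if and only if $x\in\fp+\fq$. If $x\in\fp$, the vector $(x,1)$ splits both $\fp\oplus D$ and $\fq_x$, and so it splits the filtration. Conversely, exactness on $\Fil^0$ provides $(y,u)\in(\fp\oplus D)\cap\fq_x$ with $u\equiv1\pmod{\fj}$. Then $u$ is a unit and $x\in u^{-1}y+\fq\subset\fp+\fq$.
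\end{proof}

\section{$A$-motives and their realizations}\label{sec:motives}

\subsection{Definitions and coordinates}
Let $\uM$ be an $A$-motive over $F$. We set
\[
\varphi(x)=\tau_M(\tau^*x),\qquad\delta=\id-\varphi,\qquad N=M+\tau_M(\tau^*M)\subset M[\fj^{-1}].
\]
The maps $\varphi$ and $\delta$ are $A$-linear. Let $\MO\subset M$ be the maximal integral model of \cite[Theorem C]{gazda-int}. We only need that $\MO$ is a finitely generated $A\otimes\cO_F$-module, spans $M$ over $F$, and satisfies $\varphi(\MO)\subset\MO[\fj^{-1}]$. Put $\NO=N\cap\MO[\fj^{-1}]$.

For $m\in\NO$, let $\iota(m)$ be the extension of $\one$ by $\uM$ with module $M\oplus(A\otimes F)$ and Frobenius $\left(\begin{smallmatrix}\tau_M&m\\0&1\end{smallmatrix}\right)$. By \cite[Theorem E and Corollary 5.5]{gazda-int}, this gives an isomorphism of $A$-modules
\begin{equation}\label{eq:iota}
\iota:\NO/\delta\MO\xrightarrow{\ \sim\ }\ExtO.
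\end{equation}

Fix a nonconstant $t\in A$ and let $\theta$ be its image in $\cO_F$. Then $A$ is finite free over $\bF[t]$, $|\theta|>1$, and $t-\theta\in\fj$. Fix $e\geq 0$ with $\fj^eN\subset M$; in particular $(t-\theta)^eN\subset M$.

For a complete field $L$ between $\FI$ and $\CI$, consider the Tate algebras of the discs of radii $1$ and $|\theta|$:
\begin{align*}
\bT_L&=\Bigl\{x=\sum x_nt^n\in L[\![t]\!]\Bigm| |x_n|\to0\Bigr\},&\|x\|&=\max_n|x_n|,\\
\bS_L&=\Bigl\{x=\sum x_nt^n\in L[\![t]\!]\Bigm| |x_n\theta^n|\to0\Bigr\},&\|x\|_\theta&=\max_n|x_n\theta^n|.
\end{align*}
Vectors and matrices carry the maximum of the norms of their entries, and we write $x^{(1)}=\sum x_n^qt^n$. We omit the subscript when $L=\FI$. We let $\bT_s=\bT\otimes_{\FI}\FI^s$ and $\bS_s=\bS\otimes_{\FI}\FI^s$ be the unions of the $\bT_L$ and of the $\bS_L$ over the finite separable extensions $L$ of $\FI$. Note that $t-\theta$ is a unit of $\bT$ and that $t-\theta^q$ is a unit of $\bS$.

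It is convenient to take coordinates on $N$ rather than on $M$.

\begin{Lemma}\label{lem:basis}
There is an $F[t]$-basis of $N$, identifying $N$ with $F[t]^r$, such that:
\begin{enumerate}[label=$(\roman*)$]
\item $\varphi(x)=\Phi x^{(1)}$ for a matrix $\Phi$ with entries in $F(t)\cap\bS$ and $\|\Phi\|_\theta\leq1$;
\item $c\,\cO_F[t]^r\subset\NO\subset\cO_F[t]^r$ for some nonzero $c\in\cO_F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The $F[t]$-module $N$ is finitely generated and torsion free, hence free. Extend $\varphi$ semilinearly to $M\otimes_{F[t]}F(t)$. From $(t-\theta)^eN\subset M$ and $\varphi(M)\subset N$ we get $\varphi(N)\subset(t-\theta^q)^{-e}N$. So in any basis $\Phi$ has entries in $F(t)\cap\bS$.

Dividing the basis by a nonzero $a\in\cO_F$ multiplies coordinates by $a$ and $\Phi$ by $a^{1-q}$. Take for $a$ a common denominator of the coordinates of finitely many $\cO_F[t]$-generators of $\MO$, times a large power of $\theta$. Then $(i)$ holds and $\MO\subset\cO_F[t]^r$. An element of $\NO$ lies in $F[t]^r$, and its product with some power of $t-\theta$ lies in $\cO_F[t]^r$. As $t-\theta$ is monic, the element itself lies in $\cO_F[t]^r$. Finally $\MO[\fj^{-1}]$ spans $M[\fj^{-1}]$ over $F$, so some nonzero $c\in\cO_F$ multiplies the basis into $\NO$.
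\end{proof}

We keep this basis from now on. Since $\CI\langle A\rangle=A\otimes_{\bF[t]}\bT_{\CI}$ and $t-\theta$ is a unit of $\bT$, we have
\[
M\otimes_{A\otimes F}\CI\langle A\rangle=N\otimes_{F[t]}\bT_{\CI}=\bT_{\CI}^r.
\]
The ring $A$ acts through matrices over $F[t]$. The submodules $\bT_L^r$ and $\bS_L^r$ are stable under $A$ and $\delta$, and $\uM_B$ is the kernel of $\delta$ on $\bT_{\CI}^r$.

\subsection{Analytic continuation}
Let $\cB_L=\{x\in\bT_L^r\mid\|x\|<1\}$ and $\cB=\cB_{\FI}$. These balls are $\bF[t]$-modules. The next lemma contains the only estimates we need.

\begin{Lemma}\label{lem:ball}
The map $\delta$ is a bijection of $\cB_L$ onto itself, with inverse $\lambda=\sum_{k\geq0}\varphi^k$. If $b\in\cB_L\cap\bS_L^r$, then $\lambda b\in\bS_L^r$ and $\|\lambda b\|_\theta\leq\|b\|_\theta$.
\end{Lemma}

\begin{proof}
Since $\|\Phi\|\leq\|\Phi\|_\theta\leq1$ and $|x_n^q\theta^n|\leq\|x\|^{q-1}|x_n\theta^n|$, we have\footnote{An inequality like the second one is used in \cite[\S6.3]{gazda-reg} to control growth at infinity.}
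\[
\|\varphi x\|\leq\|x\|^q\quad(x\in\bT_L^r),\qquad\|\varphi x\|_\theta\leq\|x\|^{q-1}\|x\|_\theta\quad(x\in\bS_L^r).
\]
By the first inequality, $\lambda$ converges on $\cB_L$ and inverts $\delta$ there. Together they give $\|\varphi^kb\|_\theta\leq\|b\|^{k(q-1)}\|b\|_\theta$, which proves the second assertion.
\end{proof}

\begin{Corollary}\label{cor:continuation}
Let $R$ be $\bT_s$ or $\bS_s$. If $\xi\in\bT_{\CI}^r$ and $\delta\xi\in R^r$, then $\xi\in R^r$. In particular $\uM_B\subset\bS_s^r$, and every $\xi\in\bT^r$ with $\delta\xi\in\bS^r$ lies in $\bS^r$.
\end{Corollary}

\begin{proof}
As $\FI^s$ is dense in $\CI$, we can write $\xi=f+b$ with $f\in\FI^s[t]^r$ and $b\in\cB_{\CI}$. Then $\delta b=\delta\xi-\delta f$ lies in $R^r\cap\cB_L$ for some finite separable $L$. By Lemma \ref{lem:ball}, $b=\lambda(\delta b)$ lies in $R^r$. The last assertion follows since $\bT\cap\bS_s=\bS$.
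\end{proof}

\subsection{The Betti realization}
For the rest of the text, $\uM$ is rigid analytically trivial; that is,
\begin{equation}\label{eq:rat}
\uM_B\otimes_{\bF[t]}\bT_{\CI}=\bT_{\CI}^r.
\end{equation}
The ring $\bT_{\CI}$ is faithfully flat over $\bF[t]$, being a domain in which no nonconstant element of $\bF[t]$ is a unit. Hence $\uM_B$ is free of rank $r$ over $\bF[t]$. By Corollary \ref{cor:continuation}, $\GI$ acts on it through a finite quotient.

\begin{Proposition}\label{prop:betti}
The module $\uM_B^+$ is the kernel of $\delta$ on $\bT^r$. Every $m\in\bT^r$ is of the form $\delta\xi$ with $\xi\in\bT_s^r$, and sending $m$ to the cocycle $\sigma\mapsto\sigma\xi-\xi$ gives an isomorphism $\bT^r/\delta\bT^r\cong\mathrm{H}^1(\GI,\uM_B)$.
\end{Proposition}

\begin{proof}
The map $x\mapsto x-x^{(1)}$ is surjective on $\bT_{\CI}$. Indeed, each equation $x_n-x_n^q=y_n$ has a root in $\CI$, which may be chosen with $|x_n|=|y_n|$ when $|y_n|<1$. By \eqref{eq:rat}, $\delta$ is therefore surjective on $\bT_{\CI}^r$. Corollary \ref{cor:continuation} now yields an exact sequence of discrete $\GI$-modules
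\[
0\longrightarrow\uM_B\longrightarrow\bT_s^r\xrightarrow{\ \delta\ }\bT_s^r\longrightarrow0.
\]
The module $\bT_s^r=\bT^r\otimes_{\FI}\FI^s$ is a direct sum of copies of $\FI^s$. Its invariants are $\bT^r$, and its $\mathrm{H}^1$ vanishes by the additive Hilbert theorem 90. The long exact sequence of cohomology gives the result.
\end{proof}

\subsection{The Hodge-Pink realization}\label{subsec:realization}
A subscript $D$ denotes extension of scalars along the flat map $A\otimes F\to D$. Taylor expansion at $t=\theta$ defines a $\GI$-equivariant ring morphism
\begin{equation}\label{eq:taylor}
A\otimes_{\bF[t]}\bS_s\longrightarrow\varprojlim_n\,(A\otimes\FI^s)/(t-\theta)^n\longrightarrow D,
\end{equation}
and hence a map $\bS_s^r=N\otimes_{F[t]}\bS_s\to N_D$, written $x\mapsto\hat x$. This is the Laurent expansion at $\fj$; it does not depend on the basis. Define
\[
\gamma:\uM_B\otimes_AD[\fj^{-1}]\longrightarrow M_D[\fj^{-1}],\qquad\omega\otimes d\longmapsto d\,\hat\omega.
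\]

\begin{Lemma}\label{lem:gamma}
The map $\gamma$ is bijective and carries $\uM_B\otimes_AD$ onto $\tau_M(\tau^*M)_D$.
\end{Lemma}

\begin{proof}
For this proof, use an $F[t]$-basis of $M$. Let $\Psi\in\GL_r(F[t][(t-\theta)^{-1}])$ be the matrix of $\tau_M$; its columns are a basis of $\tau_M(\tau^*M)$. Let $\Omega\in\GL_r(\bT_{\CI})$ have as columns an $\bF[t]$-basis of $\uM_B$, so that $\Omega=\Psi\Omega^{(1)}$.

By Corollary \ref{cor:continuation}, $\Omega$ has entries in $(t-\theta)^{-e}\bS_s$. Since $t-\theta^q$ is a unit of $\bS$, the matrix $\Omega^{(1)}$ has entries in $\bS_s$. The inverse transpose of $\Omega$ satisfies the analogous equation for the $\bF[t]$-motive whose matrix is the inverse transpose of $\Psi$. The same argument applies to it, and so $\Omega^{(1)}\in\GL_r(\bS_s)$. This means that
\[
\uM_B\otimes_{\bF[t]}\bS_s=\tau_M(\tau^*M)\otimes_{F[t]}\bS_s
\]
as modules over $A\otimes_{\bF[t]}\bS_s$. Extend scalars along \eqref{eq:taylor}, and then invert $\fj$.
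\end{proof}

\begin{Definition}
The \emph{Hodge-Pink realization} $\sH^+(\uM)$ is the representation $H=\uM_B\otimes_A\KI$ with the lattice $\fq=\gamma^{-1}(M_D)$.
\end{Definition}

In \cite{gazda-reg}, the elements of $\uM_B$ are continued to the whole analytic curve before being expanded at $\fj$. By uniqueness of analytic continuation, this gives the same map $\gamma$.

Put $M_\infty=M\otimes_F\FI$ and $N_\infty=N\otimes_F\FI=\FI[t]^r$. The \emph{space of principal parts} is
\[
V=N_\infty/M_\infty.
\]
It is finite-dimensional over $\FI$, and we give it the corresponding topology. Being killed by $\fj^e$, it is a topological $\KI$-vector space through $\nu$. Truncated Taylor expansion defines the \emph{principal part map}
\[
\pp:\bS^r\longrightarrow\bS^r/(t-\theta)^e\bS^r=N_\infty/(t-\theta)^eN_\infty\longrightarrow V.
\]
It is $A\otimes\FI$-linear, surjective, bounded for $\|\cdot\|_\theta$, and zero on $M_\infty$. Note that $\pp(x)$ is the class of $\hat x$ in $N_D/M_D=V\otimes_{\FI}\FI^s$.

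\begin{Corollary}\label{cor:target}
The map $[\uE_x]\mapsto\gamma(x)\bmod M_D$ is an isomorphism of $\KI$-vector spaces
\[
\ExtH\xrightarrow{\ \sim\ }V/\KI\pp(\uM_B^+).
\]
\end{Corollary}

\begin{proof}
By Lemma \ref{lem:gamma}, $\gamma$ identifies $(\fp+\fq)/\fq$ equivariantly with $N_D/M_D=V\otimes_{\FI}\FI^s$, whose invariants are $V$. Since $\KI$ is flat over $A$, we have $H^{\GI}=\uM_B^+\otimes_A\KI$. Apply Proposition \ref{prop:HP}.
\end{proof}

\section{The regulator and finite generation}

\subsection{Extensions of $A$-motives}
Consider the $A$-modules
\[
\Delta=\{\xi\in\bT^r\mid\delta\xi\in\NO\},\qquad U=\Delta/\MO.
\]
By Corollary \ref{cor:continuation} we have $\Delta\subset\bS^r$, so $\pp$ induces a map $U\to V$.

\begin{Proposition}\label{prop:dictionary}
There are isomorphisms of $A$-modules
\[
\bT^r/(\NO+\delta\bT^r)\cong\Cl(\uM),\qquad\Delta/(\MO+\uM_B^+)\cong\ExtM,
\]
the second being $\xi\mapsto\iota(\delta\xi)$. Under the latter and Corollary \ref{cor:target}, $\Reg(\uM)$ is induced by $-\pp$.
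\end{Proposition}

\begin{proof}
Let $m\in\NO$ and $\uE=\iota(m)$. Then $\uE_B$ consists of the pairs $(\eta,a)\in\bT_{\CI}^r\oplus A$ with $\delta\eta=am$. Choose $\xi$ with $\delta\xi=m$. Then $\uE_B=\uM_B\oplus A\cdot(\xi,1)$, so $\uE$ is rigid analytically trivial and $r_B[\uE]$ is the class of $\sigma\mapsto\sigma\xi-\xi$. By \eqref{eq:iota} and Proposition \ref{prop:betti}, $r_B$ is thus the natural map
\[
\NO/\delta\MO\longrightarrow\bT^r/\delta\bT^r.
\]
Its cokernel is as stated, and its kernel is $\delta\Delta/\delta\MO\cong\Delta/(\MO+\uM_B^+)$.

If $\xi\in\Delta$, the above splitting of $\uE_B$ is equivariant. In terms of it, the map $\gamma$ of $\uE$ is $(x,d)\mapsto(\gamma(x)+d\hat\xi,d)$. The inverse image of $M_D\oplus D$ is the lattice $\fq_x$ with $\gamma(x)=-\hat\xi$. Hence $\sH^+(\uE)=\uE_x$, and its class corresponds to $-\pp(\xi)$.
\end{proof}

\subsection{An Euler characteristic}
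Let $\fm=\{a\in\FI\mid|a|<1\}$, and let $c$ be as in Lemma \ref{lem:basis}. The arithmetic of $F$ enters through two classical facts:
\begin{equation}\label{eq:global}
\cO_F\cap\fm=0,\qquad\FI/(c\,\cO_F+\fm)\ \text{ is finite}.
\end{equation}
The first is the product formula. For the second, $c\,\cO_F$ is an $\bF[\theta]$-module containing a basis of $\FI$ over $\bF(\!(1/\theta)\!)$. So $\FI/c\,\cO_F$ is compact, and $\fm$ is open.

\begin{Proposition}\label{prop:euler}
The $A$-modules $U$ and $\Cl(\uM)$ are finitely generated, and
\[
\rk_AU-\rk_A\Cl(\uM)=\dim_{\KI}V.
\]
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:basis}, $\NO/\MO$ is finitely generated over $A\otimes\cO_F$, so it is killed by a power of $\fj$. The graded pieces $Q_i$ of its $\fj$-adic filtration are finitely generated $\cO_F$-modules, on which $A$ acts through $A\subset\cO_F$. By flatness, the graded pieces of $V=(\NO/\MO)\otimes_{\cO_F}\FI$ are the spaces $Q_i\otimes_{\cO_F}\FI=Q_i\otimes_A\KI$. Hence $\NO/\MO$ is a finitely generated $A$-module of rank $\dim_{\KI}V$.

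Now consider the $\bF[t]$-modules
\[
X=\bT^r/(\MO+\cB),\qquad Y=\bT^r/(\NO+\cB).
\]
A series in $\bT$ has only finitely many coefficients outside $\fm$. Thus $Y$ is a quotient of $\bigl(\FI/(c\,\cO_F+\fm)\bigr)[t]^r$, and is finitely generated by \eqref{eq:global}. Also $\NO\cap\cB=0$, by \eqref{eq:global} and Lemma \ref{lem:basis}. So the projection gives an exact sequence
\[
0\longrightarrow\NO/\MO\longrightarrow X\longrightarrow Y\longrightarrow0,
\]
and $X$ is finitely generated too.

The operator $\delta$ induces a second map $X\to Y$. Since $\delta$ is bijective on $\cB$, the inverse image of $\NO+\cB$ in $\bT^r$ is $\Delta+\cB$, and $\Delta\cap\cB=0$. The kernel of this second map is therefore $U$. Its cokernel is $\bT^r/(\NO+\delta\bT^r)$, because $\cB\subset\delta\bT^r$. We obtain an exact sequence
\[
0\longrightarrow U\longrightarrow X\xrightarrow{\ \delta\ }Y\longrightarrow\Cl(\uM)\longrightarrow0.
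\]
Hence $U$ and $\Cl(\uM)$ are finitely generated over $\bF[t]$, and so over $A$. Comparing the two sequences gives $\rk U-\rk\Cl(\uM)=\rk(\NO/\MO)$ for ranks over $\bF[t]$. Dividing by $[K:\bF(t)]$ gives the same equality over $A$.
\end{proof}

\begin{Example}[Carlitz twists]
Let $A=\bF[t]$, $F=\bF(\theta)$ and $\uM=(F[t],(t-\theta)^{-n})$ with $n>0$. In the basis $(t-\theta)^{-n}$ of $N$ we have $\Phi=(t-\theta^q)^{-n}$ and $\NO=\bF[\theta,t]$. Then $\bT=\NO\oplus\cB$, so $Y=0$. Thus $\Cl(\uM)=0$, and $U\cong X\cong\bF[\theta,t]/(t-\theta)^n$ is free of rank $n$.
\end{Example}

\section{Proof of the main theorems}

\subsection{Negative weights and the class module}
The \emph{weights} of $\uM$ are the opposites of the slopes of its isocrystal at $\infty$ \cite[Definition 3.21]{gazda-int}. Since $\KI=A\otimes_{\bF[t]}\bF(\!(1/t)\!)$, this isocrystal is $M\otimes_{F[t]}F(\!(1/t)\!)=F(\!(1/t)\!)^r$ with the map $\varphi(x)=\Phi x^{(1)}$. By the Dieudonn\'e--Manin theorem (\cite[Appendix B]{laumon}, \cite[\S3.1]{gazda-int}), its extension to the algebraically closed field $\CI$ is a direct sum of pure isocrystals having these slopes. By the definition of purity, a summand of positive slope contains a $\CI[\![1/t]\!]$-lattice $\Lambda$ with $\varphi^h\Lambda\subset t^{-1}\Lambda$ for some $h\geq1$. Writing $\deg$ for the degree in $t$, we see that negative weights imply
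\begin{equation}\label{eq:weights}
\deg\varphi^k(x)\xrightarrow[k\to\infty]{}-\infty\qquad\text{for all }x\in\FI(\!(1/t)\!)^r.
\end{equation}
We use this once, in the next lemma. Set $d=e+\max(0,\deg\Phi)$ and
\[
P=\{x\in N_\infty\mid\deg x<d\},\qquad Z=P\cap\cB,\qquad\Gamma=N_\infty/(\delta M_\infty+\NO+Z).
\]

\begin{Lemma}\label{lem:Gamma}
If the weights of $\uM$ are negative, the group $\Gamma$ is finite.
\end{Lemma}

\begin{proof}
Let $n\in N_\infty$. By \eqref{eq:weights}, the series $x=\sum_{k\geq0}\varphi^k(n)$ converges in $\FI(\!(1/t)\!)^r$, and $\delta x=n$. Division by $(t-\theta)^e$ gives $x=f+y$ with $f\in(t-\theta)^e\FI[t]^r\subset M_\infty$ and $\deg y<e$. Then $n-\delta f$ lies in $N_\infty$, and it equals $\delta y$, which has degree less than $d$. Hence $N_\infty=\delta M_\infty+P$.

So $P=\FI^{rd}$ surjects onto $\Gamma$. The kernel contains $(c\,\cO_F)^{rd}$ by Lemma \ref{lem:basis}, and it contains $Z=\fm^{\oplus rd}$. We conclude by \eqref{eq:global}.
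\end{proof}

\begin{proof}[Proof of Theorem A]
Finite generation follows from Proposition \ref{prop:euler}, since $\ExtM$ is a quotient of $U$. We have $\bT^r=N_\infty+\cB$ and $\cB\subset\delta\bT^r$. So $N_\infty$ surjects onto $\Cl(\uM)=\bT^r/(\NO+\delta\bT^r)$, and this surjection factors through $\Gamma$. If the weights are negative, $\Cl(\uM)$ is finite by Lemma \ref{lem:Gamma}.
\end{proof}

\subsection{The linearized regulator is surjective}

\begin{Proposition}\label{prop:span}
If the weights of $\uM$ are negative, $\pp(\Delta)$ spans $V$ over $\KI$.
\end{Proposition}

\begin{proof}
Consider the group $W=\{w\in\bS^r\mid\delta w\in N_\infty\}$. It has two properties.

\emph{First, $W$ is dense in $\bS^r$.} Let $x\in\bS^r$ and $0<\varepsilon<1$. Polynomials are dense in $\bS$, so $\delta x=n+b$ with $n\in N_\infty$ and $\|b\|_\theta\leq\varepsilon$. By Lemma \ref{lem:ball}, $x-\lambda b$ lies in $W$ and $\|\lambda b\|_\theta\leq\varepsilon$.

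\emph{Second, $M_\infty+\Delta+\lambda Z$ has finite index in $W$.} By Lemma \ref{lem:Gamma}, it suffices to check that this subgroup contains the kernel of $\delta:W\to\Gamma$. If $\delta w=\delta f+m+z$ with $f\in M_\infty$, $m\in\NO$ and $z\in Z$, then $w-f-\lambda z$ lies in $\Delta$, as required.

Now let $\ell:V\to\KI$ be a $\KI$-linear form vanishing on $\pp(\Delta)$. It is continuous, because $V$ is a Hausdorff topological $\KI$-vector space of finite dimension. The map $\ell\circ\pp$ vanishes on $M_\infty+\Delta$. For $z\in Z$, Lemma \ref{lem:ball} gives $\|\lambda z\|_\theta\leq\|z\|_\theta\leq|\theta|^d$. So $\pp(\lambda Z)$ is bounded, hence relatively compact, in $V$, and $\ell$ is bounded on it. By the second property, $\ell\circ\pp$ is bounded on $W$. By the first, it is bounded on all of $\bS^r$. As $\pp$ is surjective, $\ell(V)$ is a bounded subspace of $\KI$, and so $\ell=0$.
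\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A, $\Cl(\uM)$ is finite, so Proposition \ref{prop:euler} gives $\rk_AU=\dim_{\KI}V$. The map $U\otimes_A\KI\to V$ induced by $-\pp$ is surjective by Proposition \ref{prop:span}, and is therefore bijective. It carries the image of $\uM_B^+\otimes_A\KI$ onto $\KI\pp(\uM_B^+)$. Passing to quotients, we get an isomorphism
\[
\frac{\Delta}{\MO+\uM_B^+}\otimes_A\KI\xrightarrow{\ \sim\ }\frac{V}{\KI\pp(\uM_B^+)}.
\]
By Proposition \ref{prop:dictionary}, this is the linearized regulator. The last assertion of the theorem follows: for a finitely generated $A$-module $E$, the map $E\to E\otimes_A\KI$ has the torsion submodule as kernel and a lattice of full rank as image.
\end{proof}

\end{document}
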